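# A short proof of the Wang–Tse constant-gap theorem for conferencing receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Tse showed that one round of receiver conferencing achieves the symmetric capacity of the symmetric Gaussian interference channel to within 3 bits. We give a short, self-contained proof that recovers their explicit inner and outer bounds. The conference is used only to decode the common messages. Each receiver sends the random label of the nearest point of a translation-invariant random set, and the error analysis reduces to comparing volumes of balls. One choice of parameters, with no distinction between weak and strong interference, lowers the one-round gap to 2 bits.

## 1. The theorem

The channel is
$$Y_1=h_{11}X_1+h_{12}X_2+Z_1,\qquad Y_2=h_{21}X_1+h_{22}X_2+Z_2,$$
with independent i.i.d. $\mathcal{CN}(0,1)$ noises and average input powers at most 1. The two messages are independent, and receiver $i$ wants the message of transmitter $i$. The receivers may interact causally over noiseless links of capacity $C$ bits per channel use in each direction. Let $C_{\rm sym}$ be the supremum of the $R$ for which $(R,R)$ is achievable. Let $C_{\rm one}\le C_{\rm sym}$ be the same supremum over *one-round* codes, in which what a receiver sends depends only on its own channel output.

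Logarithms are base 2. The phases of the gains are arbitrary, and
$$s=|h_{11}|^2=|h_{22}|^2,\qquad t=|h_{12}|^2=|h_{21}|^2,\qquad D=|h_{11}h_{22}-h_{12}h_{21}|^2 .$$
Thus $s=\mathsf{SNR}$ and $t=\mathsf{INR}$. Put
$$T=1+s+t,\qquad M=1+2s+2t+D,\qquad C'=(C-1)^+,\qquad C''=(C-\log 3)^+ .$$

The outer bound of Wang and Tse [1] is
$$\overline C=\min\Big\{\log(1+s)+C,\ \ \log\big(1+t+\tfrac{s}{1+t}\big)+C,\ \ \tfrac12\big[\log T+\log\big(1+\tfrac s{1+t}\big)+C\big],\ \ \log T,\ \ \tfrac12\log M\Big\}.$$
Their inner bound is stated for $s,t>1$. For $s\le t$ it is
$$R_{\rm sym}=\min\big\{\log(1+s)+C',\ \ \log T-1,\ \ \tfrac12[\log T+C'],\ \ \tfrac12[\log M-1]\big\},$$
and for $s>t$ it is
$$R_{\rm sym}=\min\Big\{\log\big(1+t+\tfrac st\big)+C''-1,\ \ \log(1+s)-2,\ \ \tfrac12\big[\log T+\log\big(2+\tfrac st\big)+C''-2\big],\ \ \tfrac12[\log M-3]\Big\}.$$

**Theorem.**

**(a)** For all $s,t,C\ge0$,
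$$\overline C-2< C_{\rm one}\le C_{\rm sym}\le\overline C .$$

**(b)** (Wang–Tse [1, Theorem 2].) For $s,t>1$,
$$R_{\rm sym}\le C_{\rm one}\le C_{\rm sym}\le\overline C\le R_{\rm sym}+3 .$$

### Previous work

The paper [1] states its coding theorem and bounds without proof. The full treatment is [2], which also determines the whole capacity region, for arbitrary gains, to within 2 bits using *two* rounds. Ashraphijuo, Aggarwal and Wang [3] extend the two-round result to multiple antennas, with one power split for all regimes. Farsani and Khandani [4] tighten the outer bound. The best uniform gaps I know of are 3 bits with one round and 2 bits with two rounds.

In [1–3], a receiver decodes three messages together, by joint typicality with its own output and some quantization codeword in a received bin. With one round this gives eight constraints per receiver. They couple the common and private rates, which must then be eliminated before comparison with the outer bound. Bounds of this kind also follow from generalized hash-and-forward [5] or noisy network coding [6, 7]. Those routes need a general relaying theorem, and they leave the elimination and the comparison to be done.

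### What is new

The proof below makes three simplifications.

1. **The private messages are removed from the relaying problem.** They are treated as noise while the common messages are decoded, and are then decoded without help. The two rates are constrained separately, so we simply add them.
2. **The relaying analysis is a volume computation.** Translation invariance makes the quantization error exactly independent of the codebooks and the noise. No covering lemma, Markov lemma, test channel or discretization is needed.
3. **One identity handles the determinants.** Identity (1) below permits a single term-by-term comparison for all $s$ and $t$, which gives the stronger statement (a). Two cases appear only when we match the two-case formula for $R_{\rm sym}$.

As in [1], the code uses superposition and one round of quantize-and-bin. The quantizer and the decoder are different. No coding theorem or capacity bound is quoted. The asymmetric results of [2] are outside our scope.

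Several ingredients are known. Rate splitting is due to Han and Kobayashi [8]. Etkin, Tse and Wang [9] used our decoding order in the channel without cooperation. The private power $1/(1+t)$ comes from [10] and is used in [3]. Checking a list of candidates against a hash is the idea of Cover and Kim [11], extended to quantized observations in [12]. Independence through translation invariance is the principle of dithered quantization [13]. Poisson codebooks are used to shorten coding proofs in [14, 15]. The converse uses the genie arguments of [2, 9] and is included for completeness.

## 2. Preliminaries

Suppose the inputs are independent Gaussians of powers $a$ and $b$. Then the variance of $Y_1$ and the determinant of the covariance matrix of $(Y_1,Y_2)$ are
$$F(a,b)=1+sa+tb,\qquad G(a,b)=1+(s+t)(a+b)+Dab .$$
In particular $F(1,1)=T$ and $G(1,1)=M$. The triangle inequality gives $D\le(s+t)^2$, so expanding yields
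$$G(a,b)^2-G(a,a)\,G(b,b)=\big((s+t)^2-D\big)(a-b)^2\ \ge\ 0. \tag{1}$$

We write $\doteq$ and $\lesssim$ for equality and inequality up to a factor $2^{o(n)}$. Such factors absorb the rounding of $2^{nR}$ and $2^{nC}$ to integers. "Whp" means with probability tending to 1. For $v>0$ let
$$B(v)=\{x\in\mathbb C^n:\|x\|^2\le v(n+n^{3/4})\}.$$
A ball of radius $r$ in $\mathbb C^n$ has volume $(\pi r^2)^n/n!$, so $\operatorname{vol}B(v)\doteq(\pi e v)^n$. By Chebyshev's inequality, an i.i.d. $\mathcal{CN}(0,v)$ vector lies in $B(v)$ whp.

**Lemma.** Let $W\in(\mathbb C^k)^n$ have i.i.d. $\mathcal{CN}(0,\Sigma)$ coordinates, with $\Sigma$ nonsingular. There is an event $E$, determined by $W$ and holding whp, such that uniformly over measurable sets $A$,
$$\Pr(E,\ W\in A)\lesssim \frac{\operatorname{vol}A}{\big((\pi e)^k\det\Sigma\big)^n}.$$

*Proof.* The density at $W$ is $(\pi^k\det\Sigma)^{-n}e^{-Q}$, where $Q=\sum_j W_j^*\Sigma^{-1}W_j$ has mean and variance $kn$. Take $E=\{Q\ge kn-n^{3/4}\}$. ∎

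By conditioning, the bound also holds for a random set $A$ of fixed volume that is independent of $W$.

## 3. The code

Fix a private power $p\in[0,1]$, and put
$$N=1+tp,\qquad V=F(p,p),\qquad \Delta=\frac{G(p,p)}{V},\qquad K=\frac{G(1,p)}{\Delta}.$$
Since $G(0,p)=V$ and $G(0,0)=1$, identity (1) at $(0,p)$ and at $(1,p)$ gives
$$V^2\ge G(p,p),\qquad K^2=\frac{V^2}{G(p,p)}\cdot\frac{G(1,p)^2}{G(p,p)}\ge M. \tag{2}$$

**Proposition.** For every $p\in[0,1]$ we have $C_{\rm one}\ge R(p)$, where
$$R(p)=\min\Big\{\log F(1,p)+C',\ \ \log F(p,1)+C',\ \ \tfrac12[\log T+\log V+C'],\ \ \log K-1,\ \ \tfrac12[\log M-1]\Big\}-\log N .$$

*Proof.* We describe decoding at receiver 1, helped by receiver 2. The other direction runs simultaneously with the indices exchanged. Probabilities are taken over the random code and the noise, with the transmitted messages fixed.

**Transmitters.** Transmitter $j$ has $2^{nR_c}$ common words $u_j(\cdot)$ with i.i.d. $\mathcal{CN}(0,1-p)$ entries, and $2^{nR_p}$ private words $v_j(\cdot)$ with i.i.d. $\mathcal{CN}(0,p)$ entries. All words are independent. It sends the sum of one common word and one private word.

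For a pair $m=(m_1,m_2)$ of common messages, let
$$a_i(m)=h_{i1}u_1(m_1)+h_{i2}u_2(m_2).$$
Let $m^*$ be the true pair and put $W_i=Y_i-a_i(m^*)$. Then $(W_1,W_2)$ is the channel output for i.i.d. Gaussian inputs of powers $(p,p)$. So $W_1$ is i.i.d. $\mathcal{CN}(0,V)$, and linear regression gives
$$W_2=\beta W_1+W',$$
where $\beta$ is a constant and $W'$ is i.i.d. $\mathcal{CN}(0,\Delta)$.

**Conference.** Independently of the words and the noise, draw a Poisson point process $\Pi$ in $\mathbb C^n$ with constant intensity
$$\mu=\frac{n}{\operatorname{vol}\{x:\|x\|^2\le n\Delta\}}\doteq(\pi e\Delta)^{-n}.$$
Give its points independent uniform labels from a set of size $2^{nC}$. The labelled process is part of the code. Receiver 2 sends the label of the point $q\in\Pi$ nearest to $Y_2$.

Given the words and the noise, $\Pi-Y_2$ is again Poisson with intensity $\mu$. Its point nearest the origin is the quantization error $\eta=q-Y_2$. Hence **$\eta$ is independent of all the words and the noise**, and $\Pr(\|\eta\|^2>n\Delta)=e^{-n}$.

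**Decoding the common pair.** For each $m$, receiver 1 forms the prediction
$$\widehat Y(m)=a_2(m)+\beta\big(Y_1-a_1(m)\big)$$
of $Y_2$. It looks for a unique $m$ that passes two tests:

- **(A)** $Y_1-a_1(m)\in B(V)$.
- **(B)** The ball $\widehat Y(m)+B(2\Delta)$ contains a point of $\Pi$ carrying the received label.

*The true pair passes whp.* Test (A) says that $W_1\in B(V)$. For (B), note that $q-\widehat Y(m^*)=W'+\eta$. Given any $\eta$ with $\|\eta\|^2\le n\Delta$, the variable $\|W'+\eta\|^2$ has mean at most $2n\Delta$ and variance $n\Delta^2+2\Delta\|\eta\|^2\le3n\Delta^2$. So $W'+\eta\in B(2\Delta)$ whp.

*Wrong pairs.* Suppose $m$ differs from $m^*$ exactly in the nonempty set of positions $J\subseteq\{1,2\}$. Then
$$Y_i-a_i(m)=Y_i^J-b_i,\qquad\text{where}\quad Y_i^J=W_i+\sum_{j\in J}h_{ij}u_j(m_j^*),\quad b_i=\sum_{j\in J}h_{ij}u_j(m_j).$$
The pair $Y^J=(Y_1^J,Y_2^J)$ is the channel output for i.i.d. Gaussian inputs of powers $(1,p)$, $(p,1)$ or $(1,1)$, according as $J=\{1\}$, $\{2\}$ or $\{1,2\}$. Write $F_J$ and $G_J$ for the corresponding values of $F$ and $G$.

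The $b_i$ involve only untransmitted words, so $Y^J$ is independent of $(b_1,b_2,\eta)$. Let $E_J$ be the intersection of the events that the Lemma provides for $Y_1^J$ and for $Y^J$. It holds whp, and it is the same event for all $m$ with this $J$.

There are two ways for $m$ to pass.

1. *Test (A) holds, and $q$ itself lies in the ball of (B).* This means
$$Y_1^J-b_1\in B(V),\qquad (Y_2^J-b_2)-\beta(Y_1^J-b_1)+\eta\in B(2\Delta).$$
Given $(b_1,b_2,\eta)$, these conditions confine $Y^J$ to a set of volume $\operatorname{vol}B(V)\cdot\operatorname{vol}B(2\Delta)$. By the Lemma, they hold together with $E_J$ with probability $\lesssim(2V\Delta/G_J)^n$.

2. *Test (A) holds, and another point in the ball of (B) has the label of $q$.* By the Lemma, (A) and $E_J$ hold together with probability $\lesssim(V/F_J)^n$. Now condition on the words and the noise, which determine (A), $E_J$ and the ball. The ball contains on average $\mu\operatorname{vol}B(2\Delta)\doteq2^n$ points of $\Pi$. Given $\Pi$, each point other than $q$ has the label of $q$ with probability $2^{-nC}$. So the conditional probability of a collision is $\lesssim\min\{1,2^{n-nC}\}=2^{-nC'}$.

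There are at most $2^{n|J|R_c}$ pairs with a given $J$. The probability that any of them passes is therefore at most
$$\Pr(E_J^c)+2^{n|J|R_c+o(n)}\left[\Big(\frac{2G(p,p)}{G_J}\Big)^n+\Big(\frac V{F_J}\Big)^n2^{-nC'}\right].$$
Hence $m^*$ is decoded whp provided that, for all three sets $J$,
$$R_c<\frac1{|J|}\min\Big\{\log\frac{F_J}{V}+C',\ \ \log\frac{G_J}{G(p,p)}-1\Big\}. \tag{3}$$

**Decoding the private message.** Knowing $m^*$, receiver 1 computes $W_1$ and looks for a unique $\ell$ with $W_1-h_{11}v_1(\ell)\in B(N)$. For the true $\ell$ this difference is i.i.d. $\mathcal{CN}(0,N)$, so it passes whp. Every other private word is independent of $W_1$. On the Lemma's event for $W_1$, it passes with probability $\lesssim(N/V)^n$. So it suffices that
$$R_p<\log V-\log N. \tag{4}$$

**The total rate.** If the bound on $R_c$ or on $R_p$ is not positive, give that layer a single word, which needs no decoding. In every case we achieve any rate below the sum of the two bounds. Adding $\log V$ to the bounds in (3) gives
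$$\log F(1,p)+C',\quad \log F(p,1)+C',\quad \tfrac12[\log T+\log V+C'],\quad \log K-1,\quad \tfrac12\Big[\log\frac{MV^2}{G(p,p)}-1\Big].$$
The fourth arises twice, since $G(1,p)=G(p,1)$. By (2), the last is at least $\frac12[\log M-1]$. So the sum of the two bounds is at least $R(p)$.

**Power and causality.** A transmitter whose input would lie outside $B(1)$ sends zero instead, which adds $o(1)$ to the error probability. Fix a realization of the random code whose error probability, averaged over messages, is $o(1)$. Use it for $L$ blocks followed by one silent block, and send the labels for each block during the next block.

The conference is then causal and one-round. Each transmitter uses energy at most $L(n+n^{3/4})$, which is at most $(L+1)n$ for large $n$. The rate is multiplied by $L/(L+1)$. Let $n\to\infty$ and then $L\to\infty$. ∎

## 4. The converse

We show that $C_{\rm sym}\le\overline C$. Take codes of length $n$, symmetric rate $R$ and vanishing error probability, with any number of rounds. Here $X_i,Y_i,Z_i$ denote whole blocks.

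Each receiver gets at most $nC$ conference bits, and these are functions of $(Y_1,Y_2)$. Fano's inequality and the independence of $X_1$ and $X_2$ give, up to $o(n)$,
$$nR\le I(X_i;Y_i)+nC,\qquad nR\le I(X_2;Y_1,Y_2\mid X_1),\qquad 2nR\le I(X_1,X_2;Y_1,Y_2). \tag{5}$$

Let $\mathsf h$ denote differential entropy minus $\log\pi e$ per complex coordinate, so that $\mathsf h(Z_i)=0$. If $P$ and $P'$ are linear combinations of $X_1,X_2,Z_1,Z_2$, then
$$\mathsf h(P\mid P')\le\inf_{\gamma\in\mathbb C}\mathsf h(P-\gamma P')\le n\log\sigma^2,$$
where $\sigma^2$ is the per-letter conditional variance of $P$ given $P'$ under i.i.d. $\mathcal{CN}(0,1)$ inputs. Indeed, variances of independent terms add, each of the four vectors has total variance at most $n$, and a white Gaussian vector maximizes entropy for a given total variance.

Put $\Gamma_1=h_{21}X_1+Z_2$ and $\Gamma_2=h_{12}X_2+Z_1$. Combined with (5), the following estimates bound $R$ by each entry of $\overline C$.

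*First entry.*
$$I(X_1;Y_1)\le I(X_1;Y_1\mid X_2)=\mathsf h(h_{11}X_1+Z_1)\le n\log(1+s).$$

*Second entry.* We have
$$I(X_1;Y_1)\le I(X_1;Y_1,\Gamma_1)=\mathsf h(Y_1\mid\Gamma_1)+\mathsf h(\Gamma_1)-\mathsf h(\Gamma_2).$$
Adding the same inequality with the indices exchanged gives
$$I(X_1;Y_1)+I(X_2;Y_2)\le \mathsf h(Y_1\mid\Gamma_1)+\mathsf h(Y_2\mid\Gamma_2)\le2n\log\big(1+t+\tfrac s{1+t}\big).$$

*Third entry.*
$$\begin{aligned}I(X_1;Y_1)+I(X_2;Y_1,Y_2\mid X_1)&=\mathsf h(Y_1)-\mathsf h(\Gamma_2)+\mathsf h(\Gamma_2,\,h_{22}X_2+Z_2)\\&=\mathsf h(Y_1)+\mathsf h(h_{22}X_2+Z_2\mid\Gamma_2)\\&\le n\log T+n\log\big(1+\tfrac s{1+t}\big).\end{aligned}$$

*Fourth and fifth entries.*
$$I(X_1,X_2;Y_1,Y_2)=\mathsf h(Y_1)+\mathsf h(Y_2\mid Y_1)\le n\log T+n\log(M/T)=n\log M .$$
Identity (1) at $(0,1)$ says that $M\le T^2$, so $R\le\frac12\log M\le\log T$. ∎

## 5. Proof of the Theorem

**(a)** Take $p=1/(1+t)$. Then
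$$F(1,p)\ge1+s,\qquad F(p,1)=1+t+\tfrac s{1+t},\qquad V\ge1+\tfrac s{1+t},\qquad K\ge\sqrt M,\qquad C'\ge C-1 .$$
So every entry of the minimum in $R(p)$ is at least $\overline C-1$. Since $N=1+\frac t{1+t}<2$, we get $R(p)>\overline C-2$. The Proposition and Section 4 now give (a).

**(b)** It remains to show that $\overline C-3\le R_{\rm sym}\le R(p)$ for some $p$.

*If $s\le t$,* take $p=0$. Then $N=V=\Delta=1$ and $K=T$, so $R(0)=R_{\rm sym}$. Since $1+\frac s{1+t}\le2$, every entry of $R_{\rm sym}$ is at least $\overline C-1$.

*If $s>t$,* take $p=1/t$. Then $N=2$ and $V=2+s/t$, so
$$R(p)=\min\Big\{\log(2+s)+C'-1,\ \ \log\big(1+t+\tfrac st\big)+C'-1,\ \ \tfrac12\big[\log T+\log\big(2+\tfrac st\big)+C'-2\big],\ \ \log K-2,\ \ \tfrac12[\log M-3]\Big\}.$$
The ratio $G(a,b)/F(a,b)=\min_\gamma\mathbb E|Y_2-\gamma Y_1|^2$ is nondecreasing in the input powers. Hence $G(1,p)/F(1,p)\ge\Delta$, that is, $K\ge F(1,p)=2+s$. Together with $C'\ge C''$, this gives $R(p)\ge R_{\rm sym}$.

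Finally, $C''\ge C-\log3$ and $T\le2(1+s)$. So the four entries of $R_{\rm sym}$ are, in order, at least
$$\overline C-\log6,\qquad \overline C-3,\qquad \overline C-\tfrac12\log12,\qquad \overline C-\tfrac32 .$$
Each of these is at least $\overline C-3$. ∎

**Remark (rounding is enough for a 3-bit gap).** Replace $\Pi$ by a uniformly shifted cubic grid of step $\sqrt{6\Delta}$ in $\mathbb R^{2n}$, so that each receiver rounds its samples and hashes the result. The error $\eta$ is still independent of the words and the noise. Its complex coordinates are now i.i.d. with mean 0 and variance $\Delta$, so $W'+\eta\in B(2\Delta)$ whp. A translate of $B(2\Delta)$ contains on average $\doteq(\pi e/3)^n$ grid points. The Proposition therefore holds with $(C-\log\frac{\pi e}3)^+$ in place of $C'$. The proof of (a) then gives a gap below $1+\log\frac{\pi e}{3}<2.51$ bits.
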